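\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}}

\title{Generic selection of the optimal balanced state\\ in a weakly forced rotating Boussinesq strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large solutions of a rotating Boussinesq system with viscous planar velocity and two transported labels. Exactly one rearrangement of the labels minimizes the energy. It is the optimal transport map, or the Cullen--Purser state. We prove that, for every bounded initial label field, the labels converge strongly to this state for a residual set of smooth decaying forces that are square integrable in time with values in $H^{-1}$. Such forces can be taken arbitrarily small. The data need no smallness, monotonicity or wall compatibility, and nothing is assumed about the flow maps. The result also holds with no-slip walls in a smooth convex domain, without rotation, and without inertia. The main step shows that every state can be brought to the minimum energy at arbitrarily small cost, however finely it is mixed. As a consequence, the least cost of creating a state from the minimizer is exactly four times its available energy. We do not prove convergence for the unforced system.
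\end{abstract}

\noindent\textbf{Keywords.} Rotating Boussinesq system, geostrophic adjustment, optimal transport, mixing, Baire category.

\smallskip
\noindent\textbf{MSC 2020.} 35B40, 35Q35, 49Q22, 76D55, 76U60.

\tableofcontents

\section{Introduction}

\subsection{Transported labels and the problem of selection}

A rotating stratified flow that is independent of one horizontal coordinate carries two material quantities, the density and the absolute momentum. Suppose that gravity is constant and that viscosity acts only on the planar velocity $u$. The two quantities then form a vector $Y$ which is transported by the flow and also drives it:
\begin{equation}\label{eq:intro}
 \partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=Y+F,\qquad
 \nabla\cdot u=0,\qquad \partial_tY+u\cdot\nabla Y=0 .
\end{equation}
Here $F$ is an external force. The states in geostrophic and hydrostatic balance are the gradient fields $Y$. Among the rearrangements of the initial field, exactly one is the gradient of a convex function. This is Brenier's optimal map $Y_*$, and it minimizes the energy. The convexity principle of Cullen and Purser \cite{CP,CKPW} postulates that a rotating fluid adopts this state. Without rotation, $Y_*$ is the decreasing rearrangement of the density. The selection problem asks whether the dynamics reach it.

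There are two obstructions. A trajectory may stop at a nonconvex gradient, since each such field is stationary when $F=0$. A trajectory may also mix, so that its weak limits lose part of the variance of the labels. The first obstruction shows that some form of genericity is unavoidable. We keep the data arbitrary and place the genericity on the force. Our forces are square integrable in time with values in the dual of the velocity space. They supply a finite amount of energy, and a small force supplies a small amount.

\subsection{Relation to earlier work}

Jiang and Wang \cite{JW} constructed global solutions of the unforced system in a strip and showed that all weak limit points are balanced. They identified the minimum of the limiting defect with an optimal transport cost and proved that attaining it is equivalent to strong convergence to the optimizer \cite[Theorem~3.12]{JW}. Their selection theorems concern rearrangements of stable reference states and assume compactness or uniform regularity of the flow maps.

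Without inertia, \eqref{eq:intro} is a version of the flow of Angenent, Haker and Tannenbaum \cite{AHT}. Brenier \cite[Section~1.3]{Br09} explained why it is expected to converge to $Y_*$ for a large class of data, and recorded the question as open. Nguyen and Nguyen \cite{NN} proved convergence near uniformly convex potentials when viscosity is replaced by friction. For the classical non-diffusive Boussinesq system, decay of the velocity for large data was proved in \cite{DWZZ,KMZ,BCN}. Dalibard, Guillod and Leblond \cite{DGL} proved convergence to the decreasing rearrangement in Stokes--transport, for small smooth perturbations that vanish to first order at the walls. We know of no earlier theorem that gives strong convergence to $Y_*$ from arbitrary data for these viscous systems. Controllability results such as \cite{MS,NR} prescribe the control time and do not make the force small.

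Several of our tools have known sources. The cost of a path is the action of Freidlin and Wentzell \cite{FW}. The lower bound on the mixing scale is due to Crippa and De Lellis \cite{CDL}. Yao and Zlato\v s \cite{YZ} un-mix a set of scale $2^{-N}$ with total strain $O(N^{3/2})$ in $L^2$. We need $O(N)$, and we obtain it for the sets that we use by reversing a pinching move like that of Alberti, Crippa and Mazzucato \cite{ACM}. The treatment of nonconvex equilibria uses the quadratic pencil and the oscillatory trial fields of \cite{JW}.

\subsection{Main results and methods}

Theorem~\ref{thm:generic} states that every initial state relaxes strongly to $Y_*$ under a generic force. It follows by a category argument from Theorem~\ref{thm:barrier}, which brings every state to the minimum energy with an arbitrarily small force.

Moving the fluid slowly does not make the force small, because the force must then hold the buoyancy for a long time. Without inertia, and after optimizing the speed, the cost of a path is
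\[
 2\int\bigl(\|u\|_{\V}\|Y\|_*-\langle Y,u\rangle\bigr)\,dt ,
\]
in the notation of Section~\ref{sec:notation}. A cheap path must therefore follow the direction of steepest descent, except where $Y$ is nearly balanced. We minimize the final energy plus a large multiple of the cost, and we show that a minimizing sequence can be improved unless it converges to $Y_*$. A nonconvex strong limit is improved along a growing mode. The main difficulty is a mixed limit, whose remaining energy is stored at arbitrarily small scales. We treat it in three steps.

First we wait. Finite dissipation gives late times at which the imbalance $\|Y\|_*$ is $o(t^{-1/2})$, while the labels are still resolved by $O(t^{1/2})$ dyadic levels. Next we collect a part of the hidden variance in a square of side $r$, one level at a time. The cost is $O(r^3)$, plus a multiple of the imbalance times the number of levels. The second term tends to zero, and this is why the linear bound on the strain is needed. Finally we split the resulting anomaly into two blobs of opposite buoyancy and separate them by a distance $Rr$. This releases energy of order $Rr^3$. The Stokeslet in two dimensions is logarithmic, so the separation is asymptotically a steepest descent, and its cost is an arbitrarily small fraction of the energy released.

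Section~\ref{sec:transport} contains the transport estimates and the waiting step. Un-mixing is in Section~\ref{sec:unmix} and the two descent mechanisms are in Section~\ref{sec:descent}. The main results are proved in Section~\ref{sec:proofs}. Strong solutions are constructed in Appendix~\ref{sec:strong}.

\section{The model and its steady states}

Write $x=(x_1,x_2)$ for the zonal and vertical coordinates. In the strip $(\R/2\pi\mathbb Z)\times(0,h)$, the system of \cite{JW} with constant gravity $g>0$ and an added force is
\begin{equation}\label{eq:physical}
\begin{gathered}
 \partial_t\rho+u\cdot\nabla\rho=0,\qquad
 \partial_tv+u\cdot\nabla v=-fu_1,\qquad \nabla\cdot u=0,\\
 \partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=fv\,e_1-g\rho\,e_2+F .
\end{gathered}
\end{equation}
The meridional velocity $v$ is an affine function of $x_1$ plus an odd periodic perturbation. The fields $u_1,F_1$ are odd in $x_1$, and $\rho,u_2,F_2$ are even. The half cell $(0,\pi)\times(0,h)$ is then invariant and determines the solution. On it, the substitution
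\[
 Y=\bigl(f(v+fx_1),\,-g\rho\bigr),\qquad P=p+\tfrac12f^2x_1^2
\]
turns \eqref{eq:physical} into \eqref{eq:intro}. We treat two settings together.
\begin{enumerate}
\item[(S)] $Q=(0,\pi)\times(0,h)$. The boundary is impermeable. The top and the vertical sides are stress free, and $\partial_2u_1=\alpha u_1$ on the bottom, with $\alpha>0$. Smoothness of velocities and forces refers to their reflections to the periodic strip.
\item[(N)] $Q\subset\R^2$ is a bounded convex domain with smooth boundary, and $u=0$ on $\partial Q$.
\end{enumerate}

\subsection{Notation}\label{sec:notation}

Let $\V$ be the space of solenoidal fields in $H^1(Q)^2$ with zero normal trace in (S) and zero trace in (N). Set $a(u,\varphi)=\nu\int_Q\nabla u:\nabla\varphi$, with the additional term $\nu\alpha\int_0^\pi(u_1\varphi_1)(x_1,0)\,dx_1$ in (S). The norm $\|u\|_\V=a(u,u)^{1/2}$ is equivalent to the $H^1$ norm. The dual norm is denoted by $\|\cdot\|_*$. It is the $H^{-1}$ type norm of a force modulo gradients. The Stokes operator $Au=a(u,\cdot)$ is an isometry from $\V$ to $\V'$. It has smooth eigenfunctions, and
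\begin{equation}\label{eq:stokes}
 Au=G\in L^q\quad\Longrightarrow\quad\|u\|_{W^{2,q}}\le C\|G\|_q,\qquad q\in\{2,4\}.
\end{equation}
See \cite[Lemma~A.1]{JW} for (S) and \cite[Chapter~I]{Temam} for (N). We write $D(A)$ for its domain in $L^2$.

With an inertia parameter $\iota\in\{0,1\}$, the system is
\begin{equation}\label{eq:system}
 \iota(\partial_tu+u\cdot\nabla u)+Au=Y+F\quad\text{in }\V',\qquad
 \partial_tY+u\cdot\nabla Y=0 .
\end{equation}
A \emph{state} is a pair $(\iota u,Y)$ with $u\in D(A)$ and $Y\in L^\infty(Q)^2$. It is \emph{at rest} if $\iota u=0$. Its energy is
\[
 E=\frac\iota2\|u\|_2^2-\int_QY\cdot x\,dx .
\]
Throughout, $M>0$ is a bound for $|Y|$. Unless stated otherwise, $C$ depends only on $Q,\nu,\alpha$ and $M$.

A force is \emph{admissible} if each bounded time interval splits into finitely many intervals $I$ on which
\[
 F\in L^\infty(I;L^2)\cap L^2(I;L^4)\cap H^1(I;\V').
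\]
Its \emph{cost} on a time interval is $\int\|F\|_*^2\,dt$. By Proposition~\ref{prop:strong}, each initial state and admissible force determine a unique global solution, with $u\in L^2_{\rm loc}(W^{2,4})$. Its flow $X_t$ is bi-Lipschitz and preserves area, and $Y(t)=Y_0\circ X_t^{-1}$.

We often prescribe the velocity. Let $u$ be smooth in $t\in[0,\tau]$ with values in $D(A)\cap W^{2,4}$. Transport a given $Y_0$ by $u$ and put
\begin{equation}\label{eq:path}
 F=\iota(\partial_tu+u\cdot\nabla u)-\nu\Delta u-Y .
\end{equation}
This force is admissible by \eqref{eq:drift} below. We call the resulting solution a \emph{path}.

\subsection{Balanced states and the optimal state}

A field $Y\in L^\infty(Q)^2$ is \emph{balanced} if $\|Y\|_*=0$. Equivalently, $Y=\nabla P$ with $P$ Lipschitz. We use Brenier's theorem in the following form \cite{Br91}, \cite[Theorem~2.12]{Villani}. There is a unique field $Y_*$ that has the same law as $Y_0$ and is the gradient of a convex function. Moreover, the law of $(x,Y_*(x))$ is the unique maximizer of $\int x\cdot y$ among the couplings of Lebesgue measure on $Q$ with the law of $Y_0$. Thus
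\[
 E\ge E_*:=-\int_QY_*\cdot x\,dx
\]
for all states with this law. In (S), $Y_*$ is the optimizer of \cite[Theorem~3.12]{JW} written in our variables. If $Y_0=(0,-g\rho_0)$, then $Y_*=(0,-g\rho_*(x_2))$, where $\rho_*$ is the decreasing rearrangement of $\rho_0$.

\begin{lemma}\label{lem:brenier}
If the $Y_n$ have the law of $Y_0$ and $-\int_QY_n\cdot x\to E_*$, then $Y_n\to Y_*$ in $L^q$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Every limit point of the laws of $(x,Y_n(x))$ is a maximizing coupling, so it is the law of $(x,Y_*(x))$. Testing with $y\cdot\phi(x)$ for continuous $\phi$ gives $Y_n\rightharpoonup Y_*$. The $L^2$ norms are equal, so the convergence is strong in $L^2$. The fields are uniformly bounded, which gives the other exponents.
\end{proof}

\section{Main results}\label{sec:results}

All statements hold in both settings (S) and (N), and for both values of $\iota$.

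\subsection{Generic selection}

Let $\F$ be the space of smooth forces on $[0,\infty)\times\overline Q$ such that $\|F(t)\|_*\to0$ as $t\to\infty$ and
\[
 |F|_\F:=\sup_{t\ge0}\|F(t)\|_*+\Bigl(\int_0^\infty\|F(t)\|_*^2\,dt\Bigr)^{1/2}<\infty .
\]
With this seminorm and the norms of $C^k([0,k]\times\overline Q)$, $k\ge1$, it is a Fr\'echet space.

\begin{theorem}\label{thm:generic}
For every initial state there is a dense $G_\delta$ set $\mathcal G\subset\F$ with the following property. For each $F\in\mathcal G$, the solution of \eqref{eq:system} satisfies
\begin{equation}\label{eq:selection}
 \|u(t)\|_2\longrightarrow0,\qquad \|Y(t)-Y_*\|_q\longrightarrow0\quad(1\le q<\infty),
 \qquad t\to\infty .
\end{equation}
\end{theorem}

In the strip, the density and the absolute momentum therefore converge strongly to the optimal balanced state. In (N) with $Y_0=(0,-g\rho_0)$, the theorem concerns the classical non-diffusive Boussinesq system for $\iota=1$ and Stokes--transport for $\iota=0$. It gives strong convergence of every bounded density to its decreasing rearrangement. For $\iota=0$ and general $Y_0$, it gives the convergence discussed in \cite{Br09}, after a generic perturbation of the equation. Since $\mathcal G$ is dense, the perturbation can be arbitrarily small. By \eqref{eq:energy-ineq} below, its total work is then arbitrarily small as well.

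One force can serve for generic data. Let $\mathcal X_M$ be the complete separable metric space of states with $|Y_0|\le M$, with the topology of $D(A)\times L^2$.

\begin{corollary}\label{cor:data}
For each $F$ in a dense $G_\delta$ subset of $\F$, the convergence \eqref{eq:selection} holds for a dense $G_\delta$ set of initial states in $\mathcal X_M$.
\end{corollary}

\subsection{Absence of barriers and the convexity principle}

The next result is the core of the paper.

\begin{theorem}\label{thm:barrier}
For every initial state and every $\eps>0$ there are $\tau>0$ and a smooth force $F$, supported in a compact subinterval of $(0,\tau)$, such that
\[
 |F|_\F<\eps,\qquad E(\tau)<E_*+\eps .
\]
\end{theorem}

It gives a dynamical characterization of convexity and of the available energy $E-E_*$.

\begin{corollary}\label{cor:principle}
\begin{enumerate}[(1)]
\item Call a state $(0,Y_0)$ \emph{stable under weak forcing} if $\sup_{t\ge0}\|Y(t)-Y_0\|_2\to0$ as $|F|_\F\to0$. This holds if and only if $Y_0$ is the gradient of a convex function.
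\item Fix a state with energy $E_1$, and let $E_*$ be the minimum for its law. Let $\mathcal C_\delta$ be the infimum of the costs of admissible forces that produce this state exactly, in finite time, from some state with energy below $E_*+\delta$. Then
\[
 \lim_{\delta\downarrow0}\mathcal C_\delta=4(E_1-E_*).
\]
\end{enumerate}
\end{corollary}

\section{Transport estimates and energy}\label{sec:transport}

\subsection{Energy and imbalance}

The transport equation gives $\frac d{dt}\int Y\cdot\varphi=\int Y\cdot(u\cdot\nabla)\varphi$ for $\varphi\in H^1(Q)^2$. In particular,
\begin{equation}\label{eq:drift}
 \|\partial_tY\|_*\le C\|u\|_2 .
\end{equation}
Taking $\varphi=x$ and testing the momentum equation with $u$, we obtain
\begin{equation}\label{eq:energy}
 E'=-\|u\|_\V^2+\langle F,u\rangle .
\end{equation}
Young's inequality gives, for $s\le t$,
\begin{equation}\label{eq:energy-ineq}
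 E(t)\le E(s)+\frac14\int_s^t\|F\|_*^2,\qquad
 E(t)+\frac12\int_s^t\|u\|_\V^2\le E(s)+\frac12\int_s^t\|F\|_*^2 .
\end{equation}
We also use $\|u\cdot\nabla u\|_*\le C\|u\|_4^2\le C\|u\|_2\|u\|_\V$. The \emph{total strain} up to time $t$ is $\Lambda(t)=\int_0^t\|u\|_\V\,ds$.

\begin{lemma}\label{lem:wait}
Let a solution with admissible force be given on $[0,\tau]$, and let $\delta>0$. It has a continuation to an interval $[0,\tau']$ that ends at rest and satisfies
\[
 \sup_{(\tau,\tau')}\|F\|_*\le\delta,\qquad \int_\tau^{\tau'}\|F\|_*^2\le\delta^2,\qquad
 \bigl(1+\Lambda(\tau')\bigr)\|Y(\tau')\|_*\le\delta .
\]
\end{lemma}

\begin{proof}
Continue with $F=0$. Since $E\ge E_*$, the function $\iota\|u\|_2$ is bounded and $\|u\|_\V\in L^2(0,\infty)$. Hence $\Lambda(t)\le K\sqrt t$, where $K$ depends on the solution. Integrate the momentum equation over $[t,t+1]$ and use \eqref{eq:drift}. For $t\ge\tau$ this gives
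\[
 \|Y(t)\|_*\le K'\Bigl(\|u(t)\|_2+\|u(t+1)\|_2+\int_t^{t+1}\|u\|_\V\,ds\Bigr).
\]
Thus $\omega=\|u\|_\V+\|Y\|_*$ belongs to $L^2(\tau,\infty)$. There are therefore times $s\to\infty$ with $u(s)\in D(A)\cap W^{2,4}$ and $\sqrt s\,\omega(s)\to0$.

From such a time, follow the path $u(t)=\chi(t-s)u(s)$ up to $\tau'=s+1$. Here $\chi$ is a fixed smooth function with values in $[0,1]$, $\chi(0)=1$ and $\chi(1)=0$. By \eqref{eq:drift} and \eqref{eq:path}, both $\|Y\|_*$ and $\|F\|_*$ are at most $C\omega(s)$ on this interval, once $\omega(s)\le1$. Also $\Lambda(\tau')\le K\sqrt s+\omega(s)$. It remains to take $s$ large.
\end{proof}

\subsection{The number of active scales}

For a square $S$, let $\mathcal D_N(S)$ be its partition into $4^N$ equal squares. Let $\Pi_N$ denote averaging over these squares. The next lemma is a form of the estimate of \cite{CDL}.

\begin{lemma}\label{lem:resolve}
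Given $Y_0\in L^\infty(Q)^2$, a square $S\subset Q$ and $\delta>0$, there is $K$ with the following property. For every solution with initial labels $Y_0$,
\[
 \|Y(t)-\Pi_NY(t)\|_{L^1(S)}\le\delta\qquad\text{whenever }N\ge K\bigl(1+\Lambda(t)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the side of the squares in $\mathcal D_N(S)$. Let $\gamma$ be the measure on $S\times S$ that equals $|J|^{-1}dx\,dy$ on each $J\times J$, $J\in\mathcal D_N(S)$, and vanishes elsewhere. Its marginals are Lebesgue measure on $S$.

We use the maximal function inequality
\[
 |u(s,x)-u(s,y)|\le|x-y|\bigl(m_s(x)+m_s(y)\bigr),\qquad \|m_s\|_{L^2(Q)}\le C\|u(s)\|_\V ,
\]
where $m_s$ is a multiple of the maximal function of the gradient of an $H^1$ extension of $u(s)$. Put $Z_s=X_s\circ X_t^{-1}$. Then
\[
 \Bigl|\frac d{ds}\log\bigl(\ell+|Z_s(x)-Z_s(y)|\bigr)\Bigr|\le m_s(Z_s(x))+m_s(Z_s(y)).
\]
The maps $Z_s$ preserve area and $Z_t$ is the identity. Integration in $s$ and against $\gamma$ gives
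\[
 \int\log\bigl(1+\ell^{-1}|Z_0(x)-Z_0(y)|\bigr)\,d\gamma\le C(1+\Lambda(t)).
\]
For $\ell<1$, the pairs with $|Z_0(x)-Z_0(y)|>\sqrt\ell$ therefore have measure at most $C(1+\Lambda(t))/|\log\ell|$. Choose a Lipschitz field within $\delta/4$ of $Y_0$ in $L^1$, with Lipschitz constant $L$. Since $Y(t)=Y_0\circ Z_0$,
\[
 \|Y(t)-\Pi_NY(t)\|_{L^1(S)}\le\int|Y(t,x)-Y(t,y)|\,d\gamma
 \le\frac\delta2+CL\Bigl(\sqrt\ell+\frac{1+\Lambda(t)}{|\log\ell|}\Bigr).
\]
As $\ell$ is $2^{-N}$ times the side of $S$, the conclusion follows.
\end{proof}

\section{Un-mixing at small cost}\label{sec:unmix}

For a square $J$ and $\kappa\in[\frac18,\frac14]$, let $D(J,\kappa)$ be the closed disc concentric with $J$ and of area $\kappa|J|$. It lies in the interior of $J$.

\subsection{Merging four discs}

The bound in the next lemma does not depend on the error $\eta$. This allows us to use the lemma at arbitrarily many levels.

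\begin{lemma}\label{lem:merge}
Let $S=(0,1)^2$, with quarters $J_1,\dots,J_4$. There is an absolute constant $C_0$ with the following property. Let $\kappa_1,\dots,\kappa_4\in[\frac18,\frac14]$ have mean $\bar\kappa$, and let $\eta>0$. Then there is a solenoidal $V\in C_c^\infty((0,1)\times S)$ whose time-one map $X$ satisfies
\[
 \Bigl|X\Bigl(\bigcup_iD(J_i,\kappa_i)\Bigr)\,\triangle\,D(S,\bar\kappa)\Bigr|\le\eta,
 \qquad \sup_s\bigl(\|\nabla V(s)\|_2+\|\partial_sV(s)\|_2\bigr)\le C_0 .
\]
\end{lemma}

\begin{proof}
\step{Deformations that keep the topology}
Call a finite family of disjoint smooth closed topological discs in $S$ a configuration. Two configurations whose corresponding components have equal areas are joined by the flow of a solenoidal field in $C_c^\infty((0,1)\times S)$. We recall the reason. The disc theorem \cite[Chapter~8]{Hirsch} gives a compactly supported isotopy $\phi_s$ that carries the first configuration to the second. Write $\phi_s^*dx-dx=d\beta_s$, with smooth compactly supported one-forms $\beta_s$ and $\beta_0=0$. By equality of the areas, $\beta_1$ has zero integral around each boundary curve of the first configuration. After subtracting $s$ times an exact form from $\beta_s$, we may assume that $\beta_1$ vanishes on the tangents to these curves. Moser's method \cite{Moser} applied to $\beta_s$ gives compactly supported diffeomorphisms $\chi_s$, with $\chi_0=\mathrm{id}$, such that $\phi_s\circ\chi_s$ preserves area. The Moser field for $s=1$ is tangent to the curves, so $\chi_1$ preserves them. The isotopy $\phi_s\circ\chi_s$, reparametrized in time, gives the flow.

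The field can be chosen with locally uniform $C^1$ bounds. Indeed, perturb both configurations slightly in $C^2$, keeping corresponding areas equal, and apply the same flow. The image of the first and the second are then small graphs over the same curves. In area-preserving tubular coordinates $(\xi_1,\xi_2)$, two small graphs $h_0,h_1$ with equal integrals are joined by the flow of the stream function $\chi(\xi_2)\int^{\xi_1}(h_1-h_0)$. Here $\chi$ is a cutoff equal to one near zero.

\step{A change of topology}
Start from the sector $\{|y_2|\le y_1\}$. Round off its tip and add a small bump that restores the area, both inside the unit ball $B_1$. This gives a smooth closed set $H_+\subset\{y_1>0\}$. Put $H=H_+\cup(-H_+)$. Let $H'$ be the closure of the complement of the quarter turn of $H$. Both $H$ and $H'$ equal the double sector $\{|y_2|\le|y_1|\}$ outside $B_1$, and they have the same area in $B_1$. The set $H$ has two components, and in $H'$ they are joined by a neck.

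On each boundary curve of $H$, the function $y\cdot\mathbf n$ vanishes outside $B_1$. Its integral over the curve is zero, by the divergence theorem on $H_+\cap B_1$ and the area condition. Hence there is $\psi\in C_c^\infty(B_2)$ such that $W=\nabla^\perp\psi$ satisfies $W\cdot\mathbf n=y\cdot\mathbf n$ on $\partial H$. For smooth $\sigma(s)\in(0,1]$, the field
\[
 V(s,y)=\dot\sigma\,W(y/\sigma)
\]
then transports the sets $\sigma(s)H$. By scaling,
\[
 \|\nabla V\|_2=|\dot\sigma|\,\|\nabla W\|_2,\qquad
 \|\partial_sV\|_2\le C\bigl(\sigma|\ddot\sigma|+\dot\sigma^2\bigr).
\]
The quarter turn of this field transports the sets $\sigma(s)H'$. Use the first field while $\sigma$ decreases from $1$ to $\sigma_0$, and the second while it returns to $1$. The function $\sigma$ can be constant near the ends of each stage, with derivative bounds independent of $\sigma_0$. Since $|\sigma_0H\triangle\sigma_0H'|\le\pi\sigma_0^2$, the resulting flow carries $H$ to $H'$ up to a set of area $\pi\sigma_0^2$. It is supported in $B_2$, and its bounds are independent of $\sigma_0$.

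\step{The complete move}
Choose a configuration $K_1,\dots,K_4$ with areas $\kappa_i/4$, arranged in a chain as follows. There are three disjoint balls in $S$, and in the $i$th ball the union of the $K_j$ is a similar copy of $H\cap B_2$, with one piece in $K_i$ and the other in $K_{i+1}$. Replacing $H$ by $H'$ in the three balls gives one smooth topological disc of area $\bar\kappa$. We deform the four discs into the chain, apply the change of topology with small $\sigma_0$, and deform the resulting disc into $D(S,\bar\kappa)$.

For nearby values of the $\kappa_i$, we alter the chain slightly away from the three balls. The bounds are therefore locally uniform in $(\kappa_i)$ and independent of $\eta$. Compactness of $[\frac18,\frac14]^4$ gives $C_0$.
\end{proof}

\subsection{Gathering through many scales}

\begin{lemma}\label{lem:gather}
Let $S\subset Q$ be a square of side $r\le1$. Let $|Y|\le M$, $\|Y\|_*\le1$, $N\ge1$ and $\eta>0$. Given $\kappa_J\in[\frac18,\frac14]$ for $J\in\mathcal D_N(S)$, with mean $\bar\kappa$, put $\Sigma=\bigcup_JD(J,\kappa_J)$. There is a path from $(0,Y)$ that ends at rest and whose velocity is supported in $S$, such that its final map $X$ and its force satisfy
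\[
 |X(\Sigma)\triangle D(S,\bar\kappa)|\le\eta,\qquad
 \sup\|F\|_*\le C(\|Y\|_*+r^2),\qquad
 \int\|F\|_*^2\le C_1\bigl(Nr\|Y\|_*+r^3\bigr).
\]
The constants $C$ and $C_1$ are independent of $r$, $N$ and $\eta$.
\end{lemma}

\begin{proof}
We merge the discs at the levels $j=N-1,\dots,0$, in this order. The area fractions at each level are averages of the $\kappa_J$, so they remain in $[\frac18,\frac14]$. At level $j$ put
\[
 \ell=2^{-j}r,\qquad \gamma_j=\|Y\|_*+r\ell\le2,\qquad \tau_j=r/\gamma_j .
\]
In each $J\in\mathcal D_j(S)$, with lower left corner $x_J$, use the velocity
\[
 u(t,x)=\frac\ell{\tau_j}\,V_J\Bigl(\frac t{\tau_j},\frac{x-x_J}\ell\Bigr),\qquad 0\le t\le\tau_j ,
\]
where $V_J$ is given by Lemma~\ref{lem:merge} with error $\eta/N$. All maps preserve area, so the errors add up to at most $\eta$. Summing over the squares gives
\[
 \|\nabla u\|_2\le C_0r/\tau_j=C_0\gamma_j,\qquad
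 \|\partial_tu\|_2\le C_0\ell r/\tau_j^2\le C_0\gamma_j^2 .
\]

Up to the end of level $j$, the flow preserves each $J\in\mathcal D_j(S)$. Thus $Y(t)-Y$ is supported in $S$ and has mean zero on each such square. For $\varphi\in\V$, the Poincar\'e inequality on the squares gives
\[
 \Bigl|\int(Y(t)-Y)\cdot\varphi\Bigr|\le C\ell\sum_J|J|^{1/2}\|\nabla\varphi\|_{L^2(J)}\le C\ell r\|\varphi\|_\V .
\]
Hence $\|Y(t)\|_*\le C\gamma_j$, and \eqref{eq:path} gives $\|F\|_*\le C\gamma_j$. The cost of level $j$ is at most $C\gamma_j^2\tau_j=Cr(\|Y\|_*+2^{-j}r^2)$. Summing over $j$ completes the proof.
\end{proof}

\section{Descent from balanced limits}\label{sec:descent}

We call $(Y_n)$ a \emph{prepared sequence} if each $Y_n$ is reached from the same labels $Y_0$ by a solution of total strain $\Lambda_n$, and
\begin{equation}\label{eq:prepared}
 (1+\Lambda_n)\|Y_n\|_*\to0,\qquad Y_n\rightharpoonup\bar Y\quad\text{in }L^2 .
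\end{equation}
The limit $\bar Y$ is balanced. Put $\bar E=-\int_Q\bar Y\cdot x$.

\begin{proposition}\label{prop:descent}
Let $(Y_n)$ be prepared and let $\eps>0$. Suppose that $Y_n$ does not converge strongly to $Y_*$ in $L^2$. Along a subsequence, there are paths from $(0,Y_n)$ with forces $F_n$ and final energies $E_n^{\rm fin}$ such that
\begin{equation}\label{eq:descent}
 \sup\|F_n\|_*\le\eps,\qquad
 \limsup_{n\to\infty}\Bigl(E_n^{\rm fin}+\eps^{-1}\int\|F_n\|_*^2\Bigr)<\bar E .
\end{equation}
\end{proposition}

We use the following continuity property twice. Apply one fixed velocity to a bounded, weakly convergent sequence of label fields. These fields converge strongly in $(H^1)'$, and the flow maps are uniformly bi-Lipschitz. The forces \eqref{eq:path} therefore converge in $\V'$, uniformly in time, and the final energies converge. It is enough to estimate the path that starts from the weak limit.

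Since $\|Y_n\|_2$ is constant, $\|Y_n-\bar Y\|_2$ has a limit. We distinguish two cases according to whether it is zero.

\subsection{A nonconvex limit}

\begin{proof}[Proof of Proposition~\ref{prop:descent} when $Y_n\to\bar Y$ strongly]
In this case $\bar Y=\nabla P$ has the law of $Y_0$ and differs from $Y_*$. Hence $P$ is not convex. On $\V$ define
\[
 b(w,\varphi)=\int_Q\bar Y\cdot(w\cdot\nabla)\varphi .
\]
This form is compact, because $|b(w,\varphi)|\le M\|w\|_2\|\nabla\varphi\|_2$. It is also symmetric. Indeed, $w\cdot\nabla\varphi-\varphi\cdot\nabla w=\nabla^\perp(w_1\varphi_2-w_2\varphi_1)$. The function in parentheses belongs to $W^{1,1}_0$, since both fields are tangent to the boundary, so its rotated gradient is orthogonal to $\nabla P$.

\step{A growing mode}
For real $\chi\in C_c^\infty(Q)$ and $\xi\in\R^2$, write $w^1+iw^2=\nabla^\perp(k^{-1}\chi e^{ik\xi\cdot x})$. Then
\[
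 w^1\otimes w^1+w^2\otimes w^2=\chi^2\,\xi^\perp\otimes\xi^\perp+k^{-2}\nabla^\perp\chi\otimes\nabla^\perp\chi .
\]
For compactly supported $w$ we have $b(w,w)=-\langle D^2P,w\otimes w\rangle$. If $b(w,w)\le0$ for all $w$, letting $k\to\infty$ would give $D^2P\ge0$ in distributions. As $Q$ is convex, $P$ would be convex. Therefore
\[
 \mu(\lambda)=\sup_{0\ne w\in\V}\frac{b(w,w)}{\iota\lambda\|w\|_2^2+\|w\|_\V^2}
\]
is positive for $\lambda\ge0$. It is continuous and nonincreasing, so $\mu(\lambda)=\lambda$ for some $\lambda>0$. By compactness the supremum is attained, and a maximizer solves $\iota\lambda^2w+\lambda Aw=b(w,\cdot)$. Given $\eta>0$, approximation in $\V$ yields a finite combination $w$ of Stokes eigenfunctions with
\[
 \|w\|_\V=1,\qquad \|\iota\lambda^2w+\lambda Aw-b(w,\cdot)\|_*\le\eta .
\]

\step{The path}
Let $\phi(t)=\chi(t)e^{\lambda(t-\tau)}$ on $[0,\tau]$, where now $\chi$ is a fixed cutoff that vanishes near $0$ and equals one for $t\ge1$. Take $u=\sigma\dot\phi\,w$ with small $\sigma>0$, starting from $(0,\bar Y)$. If $\Phi_s$ is the flow of $w$, then $Y(t)=\bar Y\circ\Phi_{-\sigma\phi(t)}$. Since $\bar Y$ is balanced and $\bar Y\circ\Phi_{-s}\to\bar Y$ in $L^2$ as $s\to0$,
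\[
 \langle Y(t),\varphi\rangle=\int_0^{\sigma\phi(t)}\!\!\int_Q(\bar Y\circ\Phi_{-s})\cdot(w\cdot\nabla)\varphi\,dx\,ds
 =\sigma\phi(t)\,b(w,\varphi)+o(\sigma)\|\varphi\|_\V .
\]
Consequently $F=\sigma(\iota\ddot\phi\,w+\dot\phi\,Aw-\phi\,b(w,\cdot))+o(\sigma)$ in $\V'$, uniformly on $[0,\tau]$. For large $\tau$, and with $C_\lambda$ independent of $\eta$ and $\tau$,
\[
 \int_0^\tau\|F\|_*^2\le\sigma^2\Bigl(\frac{\eta^2}{2\lambda}+C_\lambda e^{-2\lambda\tau}\Bigr)+o(\sigma^2),
 \qquad \int_0^\tau\|u\|_\V^2\ge\frac\lambda4\sigma^2 .
\]
By \eqref{eq:energy-ineq},
\[
 E(\tau)+\eps^{-1}\int_0^\tau\|F\|_*^2\le\bar E-\frac\lambda8\sigma^2+\Bigl(\frac12+\eps^{-1}\Bigr)\int_0^\tau\|F\|_*^2 .
\]
Choose $\eta$ small, then $\tau$ large, then $\sigma$ small. The right-hand side is less than $\bar E$, and $\sup\|F\|_*<\eps$. The continuity property gives \eqref{eq:descent}.
\end{proof}

\subsection{Separating two blobs in the plane}

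For $G\in L^2(B_L)^2$ with mean zero, set
\[
 [G]_L=\sup\Bigl\{\int G\cdot\varphi:\ \varphi\in H^1(B_L)^2,\ \nabla\cdot\varphi=0,\ \|\nabla\varphi\|_{L^2(B_L)}\le1\Bigr\}.
\]
This seminorm vanishes on gradients of compactly supported functions. Suppose that $G$ vanishes outside a set of area $a_0$ contained in a ball $B\subset B_L$. Then
\begin{equation}\label{eq:log}
 [G]_L^2\le C\|G\|_2^2\,a_0\log\bigl(2+|B|/a_0\bigr).
\end{equation}
To see this, subtract from $\varphi$ its mean $\varphi_B$ on $B$. Trudinger's inequality \cite{Tr} gives $\int_B\exp(c|\varphi-\varphi_B|^2)\le C|B|$. Jensen's inequality then bounds the integral of $|\varphi-\varphi_B|^2$ over that set by $Ca_0\log(2+|B|/a_0)$.

\begin{lemma}\label{lem:blobs}
Let $\Theta\in L^\infty(\R^2)^2$ be supported in $\overline B_1$, with $\int\Theta=0$ and $\Theta\not\equiv0$. For every $K>0$ there are $L>1$, $\tau>0$ and a solenoidal $V\in C_c^\infty((0,\tau)\times B_L)$ such that the transported field $\Theta_t$ satisfies
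\begin{equation}\label{eq:blobs}
 \int\Theta_\tau\cdot y\,dy>K\Bigl(1+\int_0^\tau[-\nu\Delta V-\Theta_t]_L^2\,dt\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $\Theta$ and $\nu$.

\step{Two blobs}
There is a half-plane $\{y\cdot\xi>c\}$, with $|\xi|=1$, on which $\Theta$ has nonzero integral $m\in\R^2$. Otherwise the Fourier transform of $\Theta$ would vanish on every line through the origin. Put $e=m/|m|$ and $K_\pm=\overline B_1\cap\{\pm(y\cdot\xi-c)\ge\delta\}$. Fix $\eta\in(0,1)$. For small $\delta$, adding small constants to the restrictions of $\Theta$ to $K_\pm$ gives a decomposition
\[
 \Theta=\Theta^++\Theta^-+\Theta^0,\qquad \int\Theta^\pm=\pm m,\qquad \int\Theta^0=0,\qquad \|\Theta^0\|_2\le\eta .
\]
Here $\Theta^\pm$ is supported in $K_\pm$ and bounded by $C$, and $\Theta^0$ is supported in $\overline B_1$. We transport the three parts separately.

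Translate $K_\pm$ by $\pm\zeta(t)$, where $\zeta$ goes along a segment from $0$ to $32\xi$ and then along a circle to $32e$. The two sets stay disjoint. Cutting off linear stream functions around them gives a smooth solenoidal field, supported in $B_{34}$, that realizes this motion and starts and ends at rest. By \eqref{eq:log}, this stage contributes to the time integral in \eqref{eq:blobs} at most a constant $C_\eta$ that is independent of $L\ge64$.

\step{A truncated Stokeslet}
For $s\ge32$, the pair
\[
 U_s=\frac1{4\pi\nu}\nabla^\perp\Bigl((m\cdot y^\perp)\log\frac s{|y|}\Bigr)
 =\frac1{4\pi\nu}\Bigl(m\log\frac s{|y|}-m+\frac{(m\cdot y)\,y}{|y|^2}\Bigr),
 \qquad \varpi=\frac{m\cdot y}{2\pi|y|^2}
\]
solves $-\nu\Delta U_s+\nabla\varpi=m\delta_0$. Let $\chi_0$ be a smooth function equal to $0$ on $[0,2]$ and to $1$ on $[4,\infty)$. Let $\chi_1$ be equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define
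\[
 W_s=\frac1{4\pi\nu}\nabla^\perp\Bigl((m\cdot y^\perp)\,\chi_1(|y|/s)\bigl(\log s-\chi_0(|y|)\log|y|\bigr)\Bigr),
 \qquad \varpi_s=\chi_0(|y|)\chi_1(|y|/s)\,\varpi .
\]
Then $W_s$ is smooth, is supported in $\overline B_{s/2}$, and equals $m\log s/(4\pi\nu)$ on $B_2$. Moreover,
\[
 -\nu\Delta W_s+\nabla\varpi_s=G+G_s .
\]
The field $G$ is bounded, independent of $s$ and supported in $\overline B_4$. It has integral $m$, because $(W_s,\varpi_s)=(U_s,\varpi)$ for $4\le|y|\le s/4$. The field $G_s$ is supported in $\{s/4\le|y|\le s/2\}$, and $|G_s|\le Cs^{-2}$ by scaling.

\step{The separation}
Let $s(t)$ increase from $32$ to $R$ according to $\dot s=|m|\log s/(4\pi\nu)$. Put $L=2R$ and
\[
 V(t,y)=W_s(y-se)-W_s(y+se).
\]
The two terms have disjoint supports in $B_{2s}$. On $B_2(\pm se)$ the velocity is $\pm\dot s\,e$, so $\Theta^\pm_t=\Theta^\pm(\cdot\mp se)$. The field $\Theta^0_t$ vanishes outside a subset of $B_{2s}$ of area $\pi$. Up to the gradient of a compactly supported function,
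\[
\begin{aligned}
 -\nu\Delta V-\Theta_t={}&\bigl(G(\cdot-se)-\Theta_t^+\bigr)-\bigl(G(\cdot+se)+\Theta^-_t\bigr)\\
 &+\bigl(G_s(\cdot-se)-G_s(\cdot+se)\bigr)-\Theta^0_t .
\end{aligned}
\]
Each of the four terms has mean zero. Apply \eqref{eq:log} on balls of radius $4$ to the first two, and on $B_{2s}$ to the last two. This gives
\[
 [-\nu\Delta V-\Theta_t]_L^2\le C(1+\eta^2\log s).
\]
Since $dt=4\pi\nu\,ds/(|m|\log s)$, the whole time integral in \eqref{eq:blobs} is at most
\[
 C_\eta+C\Bigl(\frac R{\log R}+\eta^2R\Bigr).
\]
We may multiply both $V$ and $\dot s$ by a cutoff in time, so that this stage starts and ends at rest. If the cutoff differs from one only on short intervals, it adds at most $1$ to the integral. On the other hand,
\[
 \int\Theta_\tau\cdot y\,dy\ge2|m|R-C-C\eta R .
\]
Choose $\eta$ small in terms of $K$, and then $R$ large. This proves \eqref{eq:blobs}.
\end{proof}

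\subsection{A mixed limit}

\begin{proof}[Proof of Proposition~\ref{prop:descent} when the convergence is not strong]
After passing to a subsequence, there is $i\in\{1,2\}$ such that $((Y_n-\bar Y)\cdot e_i)^2$ converges weakly to a bounded function $\varsigma\ge0$ with $\varsigma\not\equiv0$. Choose $x_0\in Q$ that is a Lebesgue point of both $\bar Y$ and $\varsigma$, with $\varsigma(x_0)>0$. Let $S_r\subset Q$ be the square of side $r$ centred at $x_0$. Put
\[
 f_n=(Y_n-\bar Y(x_0))\cdot e_i,\qquad |f_n|\le2M .
\]
As $r\to0$,
\begin{equation}\label{eq:moments}
 \lim_n\int_{S_r}f_n=o(r^2),\qquad \lim_n\int_{S_r}f_n^2\ge\varsigma(x_0)r^2-o(r^2).
\end{equation}

\step{Creating an anomaly of fixed size}
Fix a small $r$. By Lemma~\ref{lem:resolve} there are integers $N_n\le K_r(1+\Lambda_n)$, with $K_r$ independent of $n$, such that
\[
 \|f_n-\Pi_{N_n}f_n\|_{L^1(S_r)}\le r^3 .
\]
By \eqref{eq:prepared}, $N_n\|Y_n\|_*\to0$. For $J\in\mathcal D_{N_n}(S_r)$ set
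\[
 \kappa_J=\frac3{16}+\frac1{32M}\,\frac1{|J|}\int_Jf_n\ \in\Bigl[\frac18,\frac14\Bigr],
 \qquad \Sigma_n=\bigcup_JD(J,\kappa_J).
\]
The discs are larger where $f_n$ is larger, so $\Sigma_n$ detects the variance. Precisely,
\[
\begin{aligned}
 \int_{\Sigma_n}f_n\ge\int_{\Sigma_n}\Pi_{N_n}f_n-r^3
 &=\frac3{16}\int_{S_r}f_n+\frac1{32M}\int_{S_r}f_n\,\Pi_{N_n}f_n-r^3\\
 &\ge\frac3{16}\int_{S_r}f_n+\frac1{32M}\int_{S_r}f_n^2-2r^3 .
\end{aligned}
\]
Apply Lemma~\ref{lem:gather} with $\eta=r^3$, and call the final labels $Y_n^r$. The forces of these paths satisfy
\begin{equation}\label{eq:gather-cost}
 \limsup_n\,\sup\|F\|_*\le Cr^2,\qquad \limsup_n\int\|F\|_*^2\le C_1r^3 .
\end{equation}
Along a subsequence, which may depend on $r$, we have $Y_n^r\rightharpoonup Y^r$. The difference $Y^r-\bar Y$ is supported in $S_r$ and has mean zero. By \eqref{eq:moments}, the limit of the mean fractions $\bar\kappa$ is $\frac3{16}+o(1)$ as $r\to0$. Since $\Sigma_n$ is carried onto $D(S_r,\bar\kappa)$ up to area $r^3$, we obtain
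\[
 \int_{D(S_r,3/16)}(Y^r-\bar Y)\cdot e_i\ge\Bigl(\frac{\varsigma(x_0)}{32M}-o(1)\Bigr)r^2 .
\]
The rescaled fields $\Theta^r(y)=(Y^r-\bar Y)(x_0+ry)$ are bounded by $2M$, supported in $\overline B_1$ and of mean zero. Along a sequence $r\to0$ they converge weakly to a field $\Theta$. The last inequality shows that $\Theta\not\equiv0$.

\step{Releasing its energy}
Apply Lemma~\ref{lem:blobs} to $\Theta$ with $K=\eps^{-1}\max(C_1,\nu^{-1})$. Let $\Phi_t$ be the flow of the resulting field $V$, and put
\[
 \mathcal R=\int\Theta_\tau\cdot y\,dy,\qquad \mathcal I=\int_0^\tau[-\nu\Delta V-\Theta_t]_L^2\,dt .
\]
For small $r$ the ball $B_{Lr}(x_0)$ lies in $Q$. Starting from $(0,Y^r)$, follow the path
\[
 u(t,x)=r^2\,V\Bigl(rt,\frac{x-x_0}r\Bigr),\qquad 0\le t\le\tau/r .
\]
Its labels satisfy $(Y(t)-\bar Y)(x_0+ry)=\Theta^r_{rt}(y)$, where
\[
 \Theta^r_t=\Theta^r\circ\Phi_t^{-1}+\bigl(\bar Y_r\circ\Phi_t^{-1}-\bar Y_r\bigr),
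 \qquad \bar Y_r(y)=\bar Y(x_0+ry).
\]
These fields are bounded, have mean zero and are supported in $B_L$. Since $x_0$ is a Lebesgue point, $\bar Y_r$ tends to a constant in $L^2(B_L)$. Hence $\Theta_t^r\rightharpoonup\Theta_t$, and Rellich's theorem gives $[\Theta^r_t-\Theta_t]_L\to0$ for each $t$.

The field $\bar Y$ is balanced and does not contribute to $\|F\|_*$. The inertial terms are $O(r^4)$ in $L^2$. The Dirichlet integral is invariant under dilations in the plane, and $\|\nabla\varphi\|_2\le\nu^{-1/2}\|\varphi\|_\V$. Therefore
\[
 \|F(t)\|_*\le\nu^{-1/2}r^2\bigl[-\nu\Delta V(rt)-\Theta^r_{rt}\bigr]_L+O(r^4).
\]
By bounded convergence, the cost of this path is at most $r^3(\nu^{-1}\mathcal I+o(1))$. Also $\sup\|F\|_*=O(r^2)$. The path ends at rest, with energy
\[
 \bar E-r^3\int\Theta_\tau^r\cdot y\,dy=\bar E-r^3(\mathcal R+o(1)).
\]

Now join the gathering path from $Y_n$ to the path with the same velocity $u$ from $Y_n^r$. By the continuity property and \eqref{eq:gather-cost},
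\[
 \limsup_n\Bigl(E_n^{\rm fin}+\eps^{-1}\int\|F_n\|_*^2\Bigr)
 \le\bar E-r^3\Bigl(\mathcal R-\eps^{-1}(C_1+\nu^{-1}\mathcal I)-o(1)\Bigr).
\]
By \eqref{eq:blobs}, $\mathcal R>\eps^{-1}(C_1+\nu^{-1}\mathcal I)$. Fixing one sufficiently small $r$ in the sequence gives both assertions in \eqref{eq:descent} for large $n$.
\end{proof}

\section{Selection of the optimal state}\label{sec:proofs}

\subsection{Absence of barriers}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Fix the initial state and $\eps_1>0$. Over all $\tau\ge0$ and all admissible forces on $[0,\tau]$ with $\sup\|F\|_*\le\eps_1$, define
\[
 \mathcal J=\inf\Bigl\{E(\tau)+\eps_1^{-1}\int_0^\tau\|F\|_*^2\Bigr\}.
\]
Then $E_*\le\mathcal J\le E(0)$. Take a minimizing sequence and continue its $n$th member by Lemma~\ref{lem:wait}, with $\delta=\min(\eps_1,1/n)$. By \eqref{eq:energy-ineq}, the new sequence is still minimizing. Its members end at rest. After extraction, their final labels $Y_n$ form a prepared sequence, their final energies tend to $\bar E$, and their costs tend to a number $c$. Thus
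\[
 \bar E+\eps_1^{-1}c=\mathcal J .
\]

Suppose that $Y_n$ does not converge strongly to $Y_*$. Appending the paths of Proposition~\ref{prop:descent} gives competitors whose values are eventually smaller than $\bar E+\eps_1^{-1}c$. This contradicts the definition of $\mathcal J$. Hence $Y_n\to Y_*$, and
\[
 \bar E=E_*,\qquad c\le\eps_1(E(0)-E_*).
\]
Taking $\eps_1$ small and then $n$ large gives an admissible force with all the required bounds.

It remains to make the force smooth. Cut it off near $0$ and $\tau$, mollify it in time, and project it onto finitely many Stokes eigenfunctions. These operations do not increase $|F|_\F$, and they approximate $F$ in $L^2(0,\tau;\V')$. By Proposition~\ref{prop:strong}, the strict bound on $E(\tau)$ persists.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $k\ge1$, let $\mathcal U_k$ be the set of $F\in\F$ such that
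\begin{equation}\label{eq:trap}
 E(t)+\frac14\int_t^\infty\|F\|_*^2<E_*+\frac1k\qquad\text{for some }t\ge0 .
\end{equation}
It is open by Proposition~\ref{prop:strong}. To prove density, take $F\in\F$ and cut it off smoothly between the times $t_0$ and $t_0+1$. The state reached at time $t_0+1$ has the same law as the initial state. Append the force that Theorem~\ref{thm:barrier} gives for this state, with $\eps<1/k$. The resulting force belongs to $\mathcal U_k$. It agrees with $F$ on $[0,t_0]$, and its distance from $F$ in $|\cdot|_\F$ is small when $t_0$ is large and $\eps$ is small.

By Baire's theorem, $\mathcal G=\bigcap_k\mathcal U_k$ is a dense $G_\delta$ set. For $F\in\mathcal G$, \eqref{eq:energy-ineq} and \eqref{eq:trap} give $E(t)\to E_*$. Hence $\iota\|u\|_2\to0$, and Lemma~\ref{lem:brenier} gives $Y(t)\to Y_*$. If $\iota=0$, then $\|u\|_\V\le\|Y-Y_*\|_*+\|F\|_*\to0$.
\end{proof}

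\begin{proof}[Proof of Corollary~\ref{cor:data}]
Intersect the sets $\mathcal G$ that correspond to a countable dense family in $\mathcal X_M$, and fix $F$ in the intersection. The number $E_*$ depends continuously on $Y_0\in L^2$, since it is determined by a quadratic Wasserstein distance and second moments. By Proposition~\ref{prop:strong}, the initial states that satisfy \eqref{eq:trap} form an open set for each $k$. The intersection of these sets contains the dense family, and \eqref{eq:selection} holds on it.
\end{proof}

\subsection{Stability and the least cost}

\begin{proof}[Proof of Corollary~\ref{cor:principle}]
If $Y_0=Y_*$, then $E(t)\le E_*+\frac14|F|_\F^2$ for all $t$, and Lemma~\ref{lem:brenier} gives stability. If $Y_0\ne Y_*$, Theorem~\ref{thm:generic} gives arbitrarily small forces for which $\|Y(t)-Y_0\|_2\to\|Y_*-Y_0\|_2>0$. This proves part (1).

In part (2), \eqref{eq:energy-ineq} gives $\mathcal C_\delta\ge4(E_1-E_*-\delta)$. For the upper bound, let the target be $(\iota u_1,Y_1)$. Apply Theorem~\ref{thm:barrier}, with $\eps<\delta$, to the initial state $(-\iota u_1,Y_1)$. Then
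\[
 \widetilde u(t)=-u(\tau-t),\qquad \widetilde Y(t)=Y(\tau-t),\qquad
 \widetilde F(t)=(F+2\nu\Delta u)(\tau-t)
\]
solve \eqref{eq:system}. The force $\widetilde F$ is admissible by Proposition~\ref{prop:strong}. This solution starts with energy below $E_*+\delta$ and ends at the target. By \eqref{eq:energy}, its cost is
\[
 \int_0^\tau\|F-2Au\|_*^2=\int_0^\tau\|F\|_*^2+4\bigl(E_1-E(\tau)\bigr)\le\eps^2+4(E_1-E_*).
\]
Letting $\eps\downarrow0$ and then $\delta\downarrow0$ completes the proof.
\end{proof}

\section{Conclusions}

Neither a nonconvex balance nor mixing can keep the flow from the optimal state in a way that survives weak forcing. Every bounded state reaches the minimum energy at arbitrarily small cost, and a generic force of finite cost selects the optimal transport map. In this sense the convexity principle follows from the viscous dynamics, for data of any size.

The result has definite limits. Genericity is in the sense of category, so it says nothing about a prescribed force or about probability. The force is small in $\V'$ and need not be small pointwise. The proof gives no rate of convergence. Whether generic smooth data converge to $Y_*$ when $F=0$ is not decided here. Theorem~\ref{thm:generic} does show that any failure of this convergence can be removed by an arbitrarily small smooth force.

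\appendix
\section{Strong solutions and continuous dependence}\label{sec:strong}

The construction follows the unforced one in \cite[Section~6.1]{JW}. We give the estimates to show where the force enters.

\begin{proposition}\label{prop:strong}
For every initial state and admissible force, \eqref{eq:system} has a unique global solution such that, on bounded time intervals,
\[
 u\in L^\infty(D(A))\cap L^2(W^{2,4}),\qquad Y(t)=Y_0\circ X_t^{-1}.
\]
On each interval $I$ in the definition of admissibility, $\partial_tu\in L^2(I;\V)$. For $\iota=1$, the velocity is continuous in $L^2$ and $u(t)\in D(A)$ for every $t$.

For two solutions with labels bounded by $M$, put $U=u^1-u^2$ and $d=Y^1-Y^2$. Then
\[
 \sup_{[0,\tau]}\bigl(\iota\|U\|_2^2+\|d\|_{(H^1)'}^2\bigr)
 \le K\Bigl(\iota\|U(0)\|_2^2+\|d(0)\|_{(H^1)'}^2+\int_0^\tau\|F^1-F^2\|_*^2\Bigr),
\]
where $K$ depends only on $\tau$, $\int_0^\tau\|\nabla u^1\|_\infty$ and $Q,\nu,\alpha,M$. In particular, $E(\tau)$ depends continuously on the initial state and on $F\in L^2(0,\tau;\V')$.
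\end{proposition}

\begin{proof}
\step{Existence}
It suffices to work on one interval $I$. Project the momentum equation onto finitely many Stokes eigenfunctions, and solve the transport equation exactly, with smooth approximations of $Y_0$ bounded by $M$. The energy estimate bounds $u$ in $L^2(\V)$ and $\iota u$ in $L^\infty(L^2)$. By \eqref{eq:drift}, the total force $G=Y+F$ is then bounded in $L^\infty(L^2)\cap L^2(L^4)\cap H^1(\V')$.

For $\iota=0$, the equation $Au=G$ bounds $u$ in $L^\infty(D(A))\cap H^1(\V)$. For $\iota=1$, differentiate in time and test with $\partial_tu$. Ladyzhenskaya's inequality gives
\[
 \frac d{dt}\|\partial_tu\|_2^2+\|\partial_tu\|_\V^2\le C\|u\|_\V^2\|\partial_tu\|_2^2+C\|\partial_tG\|_*^2 .
\]
The initial acceleration is bounded in $L^2$, since the initial velocity is in $D(A)$. Thus $\partial_tu$ is bounded in $L^\infty(L^2)\cap L^2(\V)$. Testing with $u$ and using \eqref{eq:stokes}, we obtain
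\[
 \|u\|_\V^2\le(\|G\|_2+\|\partial_tu\|_2)\|u\|_2,\qquad
 \|u\|_{H^2}\le C\bigl(\|G\|_2+\|\partial_tu\|_2+\|u\|_\V^3\bigr).
\]

In both cases a subsequence of the velocities converges in $C(\overline I;H^1)$ and the labels converge weakly. This is enough to pass to the limit in \eqref{eq:system}. In the limit, $G-\iota(\partial_tu+u\cdot\nabla u)$ belongs to $L^2(L^4)$, so \eqref{eq:stokes} gives $u\in L^2(W^{2,4})\subset L^1(W^{1,\infty})$. The labels are therefore transported by the flow. Weak continuity of $u$ in $D(A)$ allows us to restart at the end of $I$.

\step{Continuous dependence}
The difference of the labels satisfies $\partial_td+u^1\cdot\nabla d=-\nabla\cdot(U\otimes Y^2)$. Test this equation with an $H^1$ field transported by $u^1$. Its $H^1$ norm changes by at most the factor $\exp\int_0^\tau\|\nabla u^1\|_\infty$. Hence
\[
 \|d(t)\|_{(H^1)'}\le K\Bigl(\|d(0)\|_{(H^1)'}+\int_0^t\|U\|_2\,ds\Bigr).
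\]
Testing the difference of the momentum equations with $U$ gives
\[
 \iota\frac d{dt}\|U\|_2^2+\|U\|_\V^2\le2\iota\|\nabla u^1\|_\infty\|U\|_2^2+C\|d\|_{(H^1)'}^2+2\|F^1-F^2\|_*^2 .
\]
Gronwall's inequality for $\iota\|U(t)\|_2^2+\int_0^t\|U\|_\V^2$ proves the estimate, and with it uniqueness. The energy is continuous because $x\in H^1(Q)^2$.
\end{proof}

\end{document}
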